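\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{{\cal F}}
\newcommand{\RRR}{{\cal R}}
\newcommand{\KK}{{\cal K}}
\newcommand{\II}{{\cal I}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\DD}{{\cal D}}
\newcommand{\MM}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{{\rm sgn}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Pf}{\noindent {\it Proof: \ }}
\newcommand{\QED}{\hfill $\diamondsuit$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Minimizers of the Lawrence--Doniach energy\\ at small coupling:\\
from vortex planes to the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
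\maketitle

\begin{abstract}
We study the Lawrence--Doniach model for $N+1$ superconducting planes of width $2L$ and spacing $p$, in a parallel field $H$, with weak Josephson coupling $r$. Alama, Berlinsky and Bronsard showed that ``vortex planes'' minimize the energy if $\sin(HpL)\ne0$ and $r$ lies below an unspecified threshold depending on all the parameters. We prove that the true threshold has order $|\sin(HpL)|/L$, uniformly in $N$. We compute its sharp constant near the zeros of $\sin(HpL)$, and characterize it at every flux for tall samples. At the excluded fields the minimizer is a staggered lattice. Finally, for fixed small $r$ we prove that minimizers in large samples crystallize into a triangular lattice, with no assumption of periodicity.
\end{abstract}

\section{Introduction}

The model of Lawrence and Doniach \cite{LD} describes a layered superconductor as a stack of superconducting sheets, which communicate through the magnetic field and by Josephson tunnelling. A field applied along the sheets enters the gaps as rows of Josephson vortices. The basic question is how the rows in different gaps are placed relative to one another.

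We keep the setting and the units of Alama, Berlinsky \& Bronsard \cite{ABB1}. The sheets are the strips $|x|\le L$, $z=np$, $n=0,\dots,N$, with order parameters $\psi_n(x)$. The applied field is $H\hat y$, $H>0$, and the local field is $h=\partial_zA_x-\partial_xA_z$. Up to a constant factor the free energy is
\begin{align*}
\Omega_r={}&p\sum_{n=0}^N\int_{-L}^L\Big[\frac1{\kappa^2}\big|(\partial_x-iA_x(x,np))\psi_n\big|^2+\frac12(|\psi_n|^2-1)^2\Big]dx\\
&+\frac{rp}2\sum_{n=1}^N\int_{-L}^L\Big|\psi_n-\psi_{n-1}e^{i\int_{(n-1)p}^{np}A_z\,dz}\Big|^2dx
+\frac1{\kappa^2}\int_{-L}^L\int_0^{Np}(h-H)^2\,dz\,dx,
\end{align*}
where $\kappa$ is the Ginzburg--Landau parameter and $r>0$ is the Josephson coupling.

\smallskip

Two arrangements compete. In the {\it vortex planes} of Theodorakis \cite{Th} and Kuplevakhsky \cite{K} the rows are aligned. In the {\it triangular} (or {\it staggered}) lattice of Bulaevskii \& Clem \cite{BC}, consecutive rows are shifted by half a period. The main theorem of \cite{ABB1} states that if $\sin(HpL)\neq0$ and $r<r_1(N,L,\kappa,H)$, then vortex planes are the global minimizer and there are exactly $2^N$ critical points of low energy. No estimate of $r_1$ is given, and its uniformity in the parameters is left open (Remark~3.3 there). The companion paper \cite{ABB2} shows that no periodic configuration with a prescribed cell does better than the staggered lattice, once $r$ is small depending on the cell. Alama, Bronsard \& Sandier \cite{ABS} later obtained energy asymptotics in a different limit, $p\to0$ and $\kappa\to\infty$.

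The closest description of the passage between the two arrangements is the formal analysis of Koshelev \cite{Ko}; see also the survey \cite{KD}. He takes $|\psi_n|\equiv1$, neglects screening and the top and bottom of the stack, and assumes that the solution has period two in $n$. Under these assumptions he derives an averaged energy, finds the stability limit of the aligned state, and predicts staggered states near integer flux per gap. Several of our results prove and extend these predictions.

\medskip

Our first result (Theorem~\ref{Thm1}) is that the conclusions of \cite{ABB1} hold whenever
\begin{equation}\label{r1}
r\le c\,\min\Big\{1,\ \frac{|\sin(HpL)|}{\kappa^2L^2}\max\Big(HpL,\frac1{HpL}\Big)\Big\},
\end{equation}
where $c$ is an absolute constant if $p\le1$. The same theorem covers the fields at and near which $\sin(HpL)=0$. There, for $N\ge3$ and $\kappa L\ge2$, vortex planes stop minimizing at
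\begin{equation}\label{rc}
r_c=\frac{Hp\,|\sin(HpL)|}{\kappa^2L}\cdot\frac{H^2p^2+2\kappa^2}{H^2p^2+3\kappa^2},
\end{equation}
up to a relative error $O(r_c+|\sin(HpL)|)$. Beyond $r_c$ the minimizer is staggered. When $N$ is even it contains exactly one stacking fault, until $r$ reaches approximately $2r_c$.

Next we fix $\kappa,H,p$ and allow any width. Theorem~\ref{Thm2} shows that the order $|\sin(HpL)|/L$ in (\ref{r1}) is optimal. It also gives a sharp threshold for $rL$ at every flux as $N\to\infty$. Near half-integer flux this threshold is explicit and equals the limit of linear stability. Near integer flux, Proposition~\ref{three} shows that the assumption of period two fails close to $r_c$.

Finally, Theorem~\ref{Thm3} treats a fixed $r<r_0(\kappa,H,p)$. We construct a doubly periodic triangular lattice, and show that the squared distance from any minimizer to local translates of it is bounded by a multiple of the perimeter of the sample. This lattice therefore has the least energy per unit area among all configurations, periodic or not.

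\smallskip

As in \cite{ABB1}, we begin by reducing the problem to an $N$-dimensional torus. We do so in supremum norms, which makes the reduction global and uniform in $N$, and we arrive at an antiferromagnetic Ising chain. For wide samples we use instead the classical method of calibration, or completing the square with a subsolution of the Hamilton--Jacobi equation.

Some questions remain open. We do not locate the stacking fault, or identify the minimizing pattern inside the narrow transition windows of Theorem~\ref{Thm1}. At intermediate fluxes the threshold of Theorem~\ref{Thm2} is given only by a variational formula. Theorems~\ref{Thm2} and~\ref{Thm3} describe minimizers in the mean.

\section{Variational setting}

In sections 2--4 the constants $c,C>0$ depend only on an upper bound for $p$. The minimum of $\Omega_r$ over $H^1$ configurations is attained \cite{CDG,ABB1}. We first bound the moduli independently of the size of the sample.

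\begin{prop}\label{modulus}
If $r\le c$, every minimizer satisfies $1-Cr^{1/4}\le|\psi_n|\le1$.
\end{prop}

\Pf Projecting all the $\psi_n$ onto the unit disk lowers the energy unless $|\psi_n|\le1$. Now freeze $\vec A$ and all the planes but the $n$th, remove $A_x(\cdot,np)$ by a change of phase, and use the variable $\kappa x\in X=[-\kappa L,\kappa L]$. The resulting function $\psi$ minimizes the integral of $e(\psi)=|\psi'|^2+\frac12(1-|\psi|^2)^2$ plus a coupling term, which lies in $[0,4r]$ when $|\psi|\le1$. Let $T=r^{-1/2}$. If $|X|\le T$, comparison with $1$ gives $\int_Xe(\psi)\le4r|X|$.

Suppose $|X|>T$. On $[a,b]\subset X$ with $b-a\ge3$, compare $\psi$ with a function whose modulus rises linearly to $1$ within unit distance of each end, and whose phase is affine in between. This gives
$$\int_a^be(\psi)\le C\big[(1-|\psi(a)|)^2+(1-|\psi(b)|)^2+(b-a)^{-1}+r(b-a)\big],$$
and the term for $a$ or $b$ may be dropped if that point is in $\partial X$. Thus each interval of length $T$ has bounded energy, and contains a point where $(1-|\psi|)^2\le C/T$. Each unit interval lies in some $[a,b]$, $T\le b-a\le3T$, whose ends are such points or are in $\partial X$. Its energy is therefore at most $C\sqrt r$. In both cases we conclude by the Sobolev inequality for $1-|\psi|$ on intervals of length $\min\{1,|X|\}$.
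\QED

We will use the parameters
$$\beta=HpL,\quad \mu=\frac{\sqrt2\kappa}{Hp},\quad \eps=\frac{r\mu^2}4,\quad
\ell=\eps\beta=\frac{r\kappa^2L}{2Hp},\quad \alpha=\frac1{1+\mu^2},\quad\gamma=1-\alpha,$$
and the variable $t=Hpx\in I=[-\beta,\beta]$. Primes now denote $d/dt$. At a critical point $h$ does not depend on $z$ within a gap, as one sees by varying $A_x$. For $\psi_n=f_ne^{i\phi_n}$, $f_n>0$, put
$$V_n=\frac{\partial_x\phi_n-A_x(x,np)}{Hp},\qquad \Phi_n=\phi_n-\phi_{n-1}-\int_{(n-1)p}^{np}A_z\,dz,$$
and let $b_n=(h-H)/Hp$ in the $n$th gap. Then
\begin{equation}\label{stokes}
\Phi_n'=1+V_n-V_{n-1}+pb_n,\qquad n=1,\dots,N.
\end{equation}
Conversely, every $U=(f,\Phi,V,b)$ satisfying (\ref{stokes}) comes from a configuration, which is unique up to gauge: choose $\vec A$ with the given curl and integrate for $\phi_n$. We have $\Omega_r=2Hp^2\kappa^{-2}E(U)$, where
\begin{align*}
E(U)&=\int_I\Big[\frac12\sum_{n=0}^N(f_n'^2+f_n^2V_n^2)+\frac12\sum_{n=1}^Nb_n^2+{\cal V}(f,\Phi)\Big]dt,\\
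{\cal V}&=\frac{\mu^2}8\sum_{n=0}^N(f_n^2-1)^2+\frac\eps2\sum_{n=1}^N(f_n^2+f_{n-1}^2-2f_nf_{n-1}\cos\Phi_n).
\end{align*}
Terms which refer to the nonexistent gaps $0$ and $N+1$ are always omitted, and $\nu_n\in\{1,2\}$ is the number of gaps adjacent to plane $n$.

Let $g_n$ be the multiplier for (\ref{stokes}), and $j_n=g_n-g_{n+1}$. The Euler--Lagrange equations are $b_n=pg_n$, $f_n^2V_n=j_n$, and
\begin{align}
f_n''&=\tfrac{\mu^2}2(f_n^2-1)f_n+j_n^2f_n^{-3}+\eps(\nu_nf_n-f_{n-1}\cos\Phi_n-f_{n+1}\cos\Phi_{n+1}),\label{feq}\\
g_n'&=\eps f_nf_{n-1}\sin\Phi_n,\qquad \Phi'=\one+M_fg,\label{geq}
\end{align}
with $f_n'=g_n=0$ at $\pm\beta$. Here $\one=(1,\dots,1)$, and the symmetric matrix $M_f$ is defined by
$$g\cdot M_fg=p^2\sum_{n=1}^Ng_n^2+\sum_{n=0}^Nf_n^{-2}(g_n-g_{n+1})^2 .$$
When $f\equiv1$ we write $M$. Note that $p^2\le M\le\Lambda:=4+p^2$.

Let $\KK$ be the inverse of $-d^2/dt^2+\mu^2$ on $I$ with Neumann conditions.

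\begin{lem}\label{resolvent}
For bounded $a$ we have $\|\KK a\|_\infty\le\mu^{-2}\|a\|_\infty$ and
$$\|(\KK a)'\|_\infty\le\min\Big\{\mu^{-2}\|a'\|_\infty,\ 3\mu^{-1}\|a\|_\infty,\ 2\sup_t\Big|\int_{-\beta}^ta\Big|\Big\}.$$
\end{lem}

\Pf The first two bounds are the maximum principle for $w=\KK a$ and for $w'$. The third follows from Landau's inequality $\|w'\|_\infty^2\le4\|w\|_\infty\|w''\|_\infty$, which applies after even reflections at $\pm\beta$. For the last, let $\tilde a,\tilde w$ be the primitives which vanish at $-\beta$. Then $-\tilde w''+\mu^2\tilde w=\tilde a$, with $\mu^2\tilde w=\tilde a$ at $\pm\beta$. Hence $\mu^2|\tilde w|\le\|\tilde a\|_\infty$, and $w'=\mu^2\tilde w-\tilde a$.
\QED

Set
$$\hat\beta=\min\{1,\beta\},\qquad \eps_1=\eps\hat\beta,\qquad \eta=r+\ell\hat\beta .$$
Until section~5, $\eta$ is the only small parameter. For $t_1,t_2\in I$ we have
\begin{equation}\label{osc}
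\Big|\int_{t_1}^{t_2}a\,e^{\pm it}dt\Big|\le2\hat\beta\,(\|a\|_\infty+\beta\|a'\|_\infty).
\end{equation}
This is trivial if $\beta\le1$, and follows by integration by parts otherwise.

\begin{lem}\label{apriori}
If $\eta\le c$, every critical point with all $f_n\ge\frac12$ satisfies
$$0\le1-f_n\le Cr,\qquad |f_n'|+|g_n|+|\Phi_n'-1|\le C\eps_1 .$$
\end{lem}

\Pf Let $m_f=\max_n\|f_n'\|_\infty$ and $m_g=\max_n\|g_n\|_\infty$, so that $|\Phi_n'-1|\le Cm_g$. Evaluating (\ref{feq}) at the largest and at the smallest value of all the $f_n$, we get
\begin{equation}\label{crude}
0\le\mu^2(1-f_n)\le C(m_g^2+\eps),\qquad\text{and hence}\quad|f_n''|\le C(m_g^2+\eps).
\end{equation}
If $\beta\le1$, then (\ref{geq}) gives $m_g\le\eps_1$. So $m_g^2\le\eps\eta$, and the lemma follows.

Let $\beta\ge1$. By (\ref{geq}), (\ref{osc}) and Landau's inequality,
$$m_g\le C\eps+C\ell(m_f+m_g),\qquad m_f\le C(m_g+\sqrt\eps).$$
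Hence $m_g\le C\sqrt\eps$, and $1-f_n\le Cr$ by (\ref{crude}). With $u_n=f_n-1$, equation (\ref{feq}) reads
\begin{equation}\label{ueq}
u_n=-\KK\Big[\tfrac{\mu^2}2(3u_n^2+u_n^3)+j_n^2f_n^{-3}+\eps(\nu_nf_n-f_{n-1}\cos\Phi_n-f_{n+1}\cos\Phi_{n+1})\Big].
\end{equation}
Apply the three derivative bounds of Lemma~\ref{resolvent} to the polynomial terms, the term in $j_n$, and the cosine terms respectively. This gives
$$m_f\le Crm_f+Cm_g^2/\mu+C\eps+C\ell(m_f+m_g).$$
Since $m_g/\mu\le C\sqrt r$, we conclude that $m_f+m_g\le C\eps$.
\QED

\section{Uniform perturbation theory}

On complex Lipschitz functions on $I$ we use the Banach algebra norm
$$\|a\|=\|a\|_\infty+(\eta/\eps_1)\|a'\|_\infty ,$$
and for families of functions we take the maximum over $n$. Since $\eta/\eps_1\ge\beta$, Lemma~\ref{resolvent} and (\ref{osc}) give
\begin{equation}\label{tools}
\begin{gathered}
\|\mu^2\KK a\|\le\|a\|,\qquad \|\eps\KK(ae^{\pm it})\|\le5\eta\|a\|,\\
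\|\KK a\|\le5(\eta/\eps_1)^2\|a\|_\infty,\qquad \Big\|\int_0^ta\Big\|\le2(\eta/\eps_1)\|a\|_\infty .
\end{gathered}
\end{equation}
Applying (\ref{osc}) to $a-a(0)$, we also have
\begin{equation}\label{full}
\Big|\int_Ia\,e^{\pm it}dt\Big|\le\big(2|\sin\beta|+4\ell\hat\beta^2/\eta\big)\|a\| .
\end{equation}

Let $\delta$ lie in the strip $\Sigma=\{\delta\in{\bf C}^N:\ |\im\delta_n|<1\text{ for all }n\}$. Given $w=(u,\varphi)$, set $f_n=1+u_n$, $\Phi_n=t+\delta_n+\varphi_n$, and
$$g_n(t)=\eps\int_{\beta\,\sgn t}^tf_nf_{n-1}\sin\Phi_n .$$
Define $T_\delta w=(\tilde u,\tilde\varphi)$, where $\tilde u_n$ is the right side of (\ref{ueq}) and $\tilde\varphi=\int_0^tM_fg$. A fixed point of $T_\delta$ has $\Phi(0)=\delta$. It solves the Euler--Lagrange equations, except that $g$ may jump at $t=0$.

\begin{lem}\label{reduction}
Let $\eta\le c$. Then $T_\delta$ has a unique fixed point $w(\delta)$ in a fixed small ball about $0$. It is holomorphic on $\Sigma$, and
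\begin{equation}\label{picard}
\|w(\delta)-T_\delta^m(0)\|\le(C\eta)^{m+1},\qquad m\ge0 .
\end{equation}
For real $\delta$, let $U(\delta)$ be the corresponding configuration, with $V_n=j_n/f_n^2$ and $b_n=pg_n$, and let $\FF(\delta)=E(U(\delta))$. Then
\begin{equation}\label{grad}
\partial_n\FF=\eps\int_If_nf_{n-1}\sin\Phi_n\,dt .
\end{equation}
The critical points of $E$ with all $f_n\ge\frac12$ are exactly the $U(\delta)$ with $\nabla\FF(\delta)=0$.
\end{lem}

\Pf For $\|w\|\le\frac12$ we have $|g_n|\le C\eps_1$ by (\ref{osc}). By (\ref{tools}), $T_\delta$ is then the sum of $(-\frac{\mu^2}2\KK(3u^2+u^3),0)$ and a holomorphic map bounded by $C\eta$. So $\|T_\delta0\|\le C\eta$, and on a ball of radius $\varrho\le\frac14$ the Lipschitz constant is at most $C(\varrho+\eta)$. The contraction principle gives the first assertions.

Differentiate $E(U(\delta))$ in $\delta_n$, using (\ref{stokes})--(\ref{geq}) and integrating by parts on each half of $I$. Only $g_n(0-)-g_n(0+)$ remains, and this is (\ref{grad}). Thus $U(\delta)$ is critical exactly when $\nabla\FF(\delta)=0$. Conversely, by Lemma~\ref{apriori}, a critical point with $f_n\ge\frac12$ gives a fixed point of $T_{\Phi(0)}$ of norm at most $C\eta$.
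\QED

The function $\FF$ is $2\pi$-periodic in each variable. By uniqueness, the symmetries $\Phi(t)\to-\Phi(-t)$ and $\Phi_n\to\Phi_{N+1-n}$ show that $\FF$ is even, and is unchanged when the order of its variables is reversed. In particular $\nabla\FF=0$ at the {\it vertices} $\delta\in\{0,\pi\}^N$. We write $x_n=\cos\delta_n$, $y_n=\sin\delta_n$, and use (\ref{grad}) to extend $\partial_n\FF$ to $\Sigma$.

\begin{lem}\label{expansion}
Let $\eta\le c$. On $\Sigma$,
\begin{equation}\label{first}
\partial_n\FF=2\eps y_n\sin\beta+\eps\,O\big(\eta|\sin\beta|+\ell\hat\beta^2\big).
\end{equation}
If $\beta\ge1$, then $\FF=\mbox{\rm const}+\eps\ell(\FF_0+\RRR)$, where
\begin{gather*}
\FF_0=\II(x)+D\sum_{n=1}^Ny_n^2+J\sum_{n=1}^{N-1}y_ny_{n+1},\qquad
\II(x)=K\sum_{n=1}^{N-1}x_nx_{n+1}-2\lambda\sum_{n=1}^Nx_n,\\
\lambda=\frac{\sin\beta}\ell,\quad K=2+\gamma,\quad D=2+p^2-2\tau,\quad J=\gamma-2\tau,\quad \tau=\alpha^2\frac{\tanh\mu\beta}{\mu\beta},
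\end{gather*}
and $|\partial_n\RRR|\le C\eta(1+|\lambda|)$ on $\Sigma$.
\end{lem}

\Pf Formula (\ref{first}) follows from (\ref{grad}) and (\ref{full}), since $\|f_nf_{n-1}e^{\pm i\varphi_n}-1\|\le C\eta$. Let $\beta\ge1$, and put
\begin{gather*}
a_n=\cos(t+\delta_n)+\cos(t+\delta_{n+1})-\nu_n,\qquad u^1_n=\eps\KK a_n,\qquad\varphi^1=\int_0^tMg^1,\\
g^1_n=\eps x_n(\cos\beta-\cos t)-\eps y_n(\sin\beta\ \sgn t-\sin t).
\end{gather*}
By (\ref{picard}) and (\ref{tools}), $\|w-(u^1,\varphi^1)\|\le C\eta^2$. Hence, by (\ref{full}),
\begin{align*}
\partial_n\FF={}&2\eps y_n\sin\beta+\eps\int_I\big[(u_n^1+u_{n-1}^1)\sin(t+\delta_n)+\varphi^1_n\cos(t+\delta_n)\big]dt\\
&+O\big(\eps\ell\eta(1+|\lambda|)\big).
\end{align*}
An integration by parts on each half of $I$ shows that the second term is the $\delta_n$-derivative of
$$\FF_2=-\frac12\int_Ig^1\cdot Mg^1-\frac{\eps^2}2\sum_{n=0}^N\int_Ia_n\KK a_n .$$
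Even and odd functions of $t$ decouple here, and
$$\KK\cos=\alpha\Big(\cos t+\frac{\sin\beta\cosh\mu t}{\mu\sinh\mu\beta}\Big),\qquad
\KK\sin=\alpha\Big(\sin t-\frac{\cos\beta\sinh\mu t}{\mu\cosh\mu\beta}\Big).$$
Up to errors $O((\beta+\mu^{-2})|\sin\beta|)$ we find
\begin{gather*}
\int_I(\cos\beta-\cos t)^2\simeq3\beta,\qquad\int_I(\sin\beta\ \sgn t-\sin t)^2\simeq\beta,\\
\int_I\cos\,\KK\cos\simeq\alpha\beta,\qquad\int_I\sin\,\KK\sin\simeq(\alpha+2\tau)\beta,\qquad\int_I\cos\,\KK1\simeq0 .
\end{gather*}
The errors multiply nearest-neighbor trigonometric sums, and $\eps^2(\beta+\mu^{-2})|\sin\beta|\le\eps\ell\eta|\lambda|$. So they may be put into $\RRR$. What remains of $\FF_2/\eps\ell$ is a constant plus
$$-\frac32x\cdot Mx-\frac12y\cdot My-\frac\alpha2\sum_{n=0}^N(x_n+x_{n+1})^2-\frac{\alpha+2\tau}2\sum_{n=0}^N(y_n+y_{n+1})^2.$$
Substituting $x_n^2=1-y_n^2$ gives the stated formula.
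\QED

The total size of $\RRR$ grows with $N$. To compare patterns which differ in many gaps we need a locality property.

\begin{lem}\label{reverse}
Let $\beta\ge1$ and $\eta\le c$. Reversing the order of a block of consecutive real variables changes $\RRR$ by at most $C\eta(1+|\lambda|)$.
\end{lem}

\Pf For a block $B$, let $\RRR_B$ be the remainder for the stack made of the gaps in $B$ alone. Normalize all remainders to vanish at $0$. The $n$th component of $T_\delta w$ involves only indices within distance $2$ of $n$. So if $n\in B$ is at distance $d\ge2m+4$ from the ends of $B$, the $m$th iterates for the two stacks agree at the indices $n-1$ and $n$. The two functions $\partial_n\FF_0$ also agree. By (\ref{full})--(\ref{grad}) when $d\ge6$, and by Lemma~\ref{expansion} when $d<6$,
$$|\partial_n\RRR-\partial_n\RRR_B|\le C\eta(1+|\lambda|)\,2^{-d}.$$
Let $B_-$ and $B_+$ be the blocks below and above $B$. Integrating along the segment from $0$ to $\delta\in[-\pi,\pi]^N$ gives
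$$|\RRR-\RRR_{B_-}-\RRR_B-\RRR_{B_+}|\le C\eta(1+|\lambda|).$$
Finally, $\RRR_B$ is invariant under reversal.
\QED

\section{Vortex planes and staggered lattices}

We label the vertices by $\sigma=(\cos\delta_n)\in\{\pm1\}^N$, and write $U_\sigma$ for the corresponding critical point. It is the only critical point with all $f_n\ge\frac12$ and $e^{i\Phi_n(0)}=\sigma_n$, and it satisfies
$$f_n=1-O(r),\qquad e^{i\Phi_n}=\sigma_ne^{iHpx}+O(\eta).$$
Constant $\sigma$ gives vortex planes. In that case (\ref{picard}) shows that $\Phi_{n+1}-\Phi_n$ decays exponentially with the distance from the top and bottom of the stack. Alternating $\sigma$ gives a staggered lattice. We call an index $n$ with $\sigma_n=\sigma_{n+1}$ a {\it fault}.

\begin{thm}\label{Thm1}
There are constants $c,C>0$, depending only on an upper bound for $p$, such that the following hold for all $N,L,\kappa,H$.
\begin{enumerate}
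\item[(a)] Assume (\ref{r1}). Then, up to gauge, $\Omega_r$ has exactly $2^N$ critical points with all $|\psi_n|\ge\frac12$, namely the $U_\sigma$. The unique global minimizer is the vortex plane solution $\sigma\equiv\sgn\sin(HpL)$.
\item[(b)] Assume $HpL\ge1$, $\kappa L\ge2$, and $\eta=r+\ell\le c$. Then every global minimizer is one of the $U_\sigma$. Moreover, with $\lambda=\sin(HpL)/\ell$ and $K=2+\gamma$:
\begin{enumerate}
\item[(i)] If $|\lambda|>K+C\eta$, then $\sigma\equiv\sgn\lambda$.
\item[(ii)] If $|\lambda|<K-C\eta$ and $N$ is odd, then $\sigma$ alternates. If also $|\lambda|>C\eta$, then $\sigma_1=\sgn\lambda$.
\item[(iii)] If $|\lambda|<K-C\eta$ and $N$ is even, then $\sigma$ has at most one fault. It has none if $|\lambda|<K/2-C\eta$. It has exactly one, with $\sigma_1=\sigma_N=\sgn\lambda$, if $|\lambda|>K/2+C\eta$.
\end{enumerate}
\end{enumerate}
\end{thm}

Note that $|\lambda|/K=r_c/r$, with $r_c$ as in (\ref{rc}). The class $|\psi_n|\ge\frac12$ contains all configurations of sufficiently small energy, so (a) includes the count in \cite{ABB1}.

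By Proposition~\ref{modulus} and Lemma~\ref{reduction}, global minimizers correspond to minimizers of $\FF$. We will use Cauchy's estimate in the following form. If all first derivatives of a function extend holomorphically to $\Sigma$ with bound $\varsigma$, then at real points the absolute row sums of its Hessian are at most $\varsigma$. By symmetry, so is the Euclidean operator norm of the Hessian.

\subsection{Away from resonance}

Condition (\ref{r1}) says that $r$ and $\ell\hat\beta^2/|\sin\beta|$ are small. Then $\eta$ is also small, because $|\sin\beta|\le\hat\beta$. By (\ref{first}),
$$\FF=2\eps\sin\beta\,\Big(-\sum x_n+\tilde\RRR\Big),\qquad|\partial_n\tilde\RRR|\le\tfrac12\ \text{ on }\Sigma .$$
The gradient of $\tilde\RRR$ vanishes at the vertex $\bar\delta$ nearest to $\delta$, and $|\delta_n-\bar\delta_n|\le\frac\pi2|y_n|$. At a critical point, therefore, $\max|y_n|\le\frac\pi4\max|y_n|$, and $\delta$ is a vertex. Changing one sign changes $\sum x_n$ by $2$, and changes $\tilde\RRR$ by at most $\pi/2$. This proves (a).

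\subsection{Minimizers are vertices}

In proving (b) we may assume $|\lambda|\le C$, since otherwise (a) applies. As $\mu\beta=\sqrt2\kappa L$, we have $4\tau\le\sqrt2$, and so $D-|J|\ge\frac12$.

Given $\delta$, choose a random vertex $\sigma$ whose entries are independent, with means $x_n$. Since $\II$ is affine in each variable,
$${\bf E}\,\FF_0(\sigma)=\II(x)\le\FF_0(\delta)-\tfrac12\sum y_n^2 .$$
The expected number of entries in which $\sigma$ differs from the nearest vertex $\bar\delta$ is $\frac12\sum(1-|x_n|)\le\frac12\sum y_n^2$. Also $\nabla\RRR(\bar\delta)=0$. The bounds on the gradient and Hessian of $\RRR$ therefore give
$${\bf E}\,\RRR(\sigma)\le\RRR(\bar\delta)+C\eta\sum y_n^2\le\RRR(\delta)+2C\eta\sum y_n^2 .$$
For small $\eta$, some vertex has lower energy than $\delta$, unless $\delta$ is itself a vertex.

\subsection{The Ising chain}

Let $\sigma$ be minimizing. We take $\lambda\ge0$; for $\lambda<0$ exchange the roles of the two signs. Negating an alternating block amounts to one reversal and at most one change of sign. By Lemma~\ref{reverse}, such a move cannot lower $\II$ by more than $C\eta$.

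Changing one entry from $-1$ to $1$ changes $\II$ by at most $4K-4\lambda$. This proves (i).

Now let $\lambda<K-C\eta$. Negating the alternating block between two consecutive faults changes $\II$ by at most $-4K+4\lambda$, so there is at most one fault. A single fault divides the stack into two alternating blocks. Negating one of them, with sum $m\in\{0,\pm1\}$, changes $\II$ by $-2K+4\lambda m$. Hence both blocks have $m=1$, and $\lambda\ge K/2-C\eta$. In particular $N$ is even and $\sigma_1=\sigma_N=1$.

Suppose finally that there is no fault. If $N$ is even, one end entry is $-1$. Changing it changes $\II$ by $2K-4\lambda$, so $\lambda\le K/2+C\eta$. If $N$ is odd and $\sigma_1=-1$, negating all of $\sigma$ changes $\II$ by $-4\lambda$, so $\lambda\le C\eta$. This completes the proof of Theorem~\ref{Thm1}.
\QED

\begin{rem}\rm
When $\sin(HpL)=0$ and the parameters are fixed, minimizers are staggered for small $r$ even if $\kappa L<2$. Indeed, we always have $|J|\le K$ and $D\ge p^2$, so that
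$$\FF_0+K(N-1)\ge\frac K2\sum(x_n+x_{n+1})^2+p^2\sum y_n^2 .$$
For fixed $N$ this dominates a multiple of the squared distance to the two alternating vertices. The variation of $\RRR$ from the nearer one is at most $C\eta$ times that squared distance. Thus every case excluded in \cite{ABB1} is covered.
\end{rem}

\section{The range of validity of vortex planes}

From now on $\kappa,H,p$ are fixed. Constants may depend on them, but not on $N,L,r$. For $N\ge2$ we measure the misalignment of the rows by
$$\MM=\frac1{2\beta(N-1)}\sum_{n=1}^{N-1}\int_I\big(1-\cos(\Phi_{n+1}-\Phi_n)\big)dt .$$
It is near $0$ for vortex planes and near $2$ for a staggered lattice. Let $r_*(N,L)$ be the infimum of those $r>0$ for which some minimizer has $\MM\ge\frac12$ or has a zero.

\begin{thm}\label{Thm2}
(a) For all $N\ge2$ and $L\ge C$,
$$c\,|\sin(HpL)|/L\le r_*(N,L)\le C\,|\sin(HpL)|/L .$$
(b) There is a function $\ell_c:(0,\pi)\to(0,\infty)$ with the following property. Consider minimizers along a sequence with
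\begin{equation}\label{limit}
r\to0,\qquad N\to\infty,\qquad\ell\to\ell_0\in(0,\infty),\qquad(\beta\bmod\pi)\to\beta_0\in[0,\pi],
\end{equation}
and define $\chi\in(0,\pi)$ by $\chi-p^2\ell_0\cos\chi=\beta_0$. Then $\MM\to0$ if $\ell_0<\ell_c(\chi)$, and $\liminf\MM>0$ if $\ell_0>\ell_c(\chi)$.

\noindent (c) With $\omega=\sqrt{2\gamma\Lambda}$,
$$\ell_c(\chi)\le\ell_*(\chi):=\frac1\omega\arctan\frac{\Lambda\sin\chi}\omega,$$
and equality holds when $|\cos\chi|\le c$. As $\sin\chi\to0$, we have $\ell_c(\chi)\sim\sin\chi/(2+\gamma+p^2)$.
\end{thm}

For $\gamma=1$ and $p=0$, $\ell_*$ is the stability limit found in \cite{Ko}.

\subsection{A calibration}

Let $S(f,\Phi)$ be smooth and $2\pi$-periodic in each $\Phi_n$. Put $P_n=\partial S/\partial f_n$ and $G_n=\partial S/\partial\Phi_n$. Expanding the squares below and using (\ref{stokes}), we obtain
\begin{equation}\label{calib}
E(U)=\big[S(f,\Phi)\big]_{-\beta}^\beta+\int_I\Big(W_S(f,\Phi)+\frac12\NN_S\Big)dt,
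\end{equation}
where
\begin{align*}
W_S&={\cal V}-\sum G_n-\tfrac12\sum P_n^2-\tfrac12G\cdot M_fG,\\
\NN_S&=\sum(f_n'-P_n)^2+\sum f_n^2\big(V_n-f_n^{-2}(G_n-G_{n+1})\big)^2+\sum(b_n-pG_n)^2 .
\end{align*}
The minimum of the last two sums over all $V,b$ satisfying (\ref{stokes}) is
\begin{equation}\label{xi}
\xi\cdot M_f^{-1}\xi,\qquad\text{where }\ \xi=\Phi'-\one-M_fG .
\end{equation}

Write $\rho_n=(f_n^2-1)/2$, $Z_n=e^{i\Phi_n}$ and $\zeta_n=Z_n+Z_{n+1}$. The dot product is bilinear. We choose
\begin{align*}
S^0&=-\eps\sum_{n=1}^N\sin\Phi_n-\eps\alpha\sum_{n=0}^N\rho_n\,\im\zeta_n+\eps^2Y,\\
Y&=\im\Big[\alpha\sum_{n=0}^N\nu_n\zeta_n-\frac{\alpha(\gamma-\alpha)}8\sum_{n=0}^N\zeta_n^2-\frac18Z\cdot MZ\Big].
\end{align*}

By a {\it local remainder} we mean a sum $\eps\sum_nR_n$ with the following properties. Each $R_n$ depends only on $\eps$ and on the variables with index within a fixed distance of $n$. It is periodic and even in $\Phi$, and it vanishes together with its first derivatives when $\eps=0$, $\rho=0$. For small $\eps,\rho$, its derivatives up to any fixed order are bounded independently of $n$ and $N$. Except within a fixed distance of the top and bottom, the $R_n$ are translates of one function, independent of $N$.

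\begin{lem}\label{normal}
Let $\bar u_n=\alpha\,\re\zeta_n-\nu_n/\mu^2$. Up to a constant and a local remainder,
\begin{equation}\label{W0}
W_{S^0}=\frac{\mu^2}2\sum_{n=0}^N(\rho_n-\eps\bar u_n)^2-\frac{\gamma\eps^2}2\sum_{n=1}^{N-1}\big(1-\cos(\Phi_{n+1}-\Phi_n)\big).
\end{equation}
\end{lem}

\Pf We have
\begin{equation}\label{PG}
P_n=-\eps\alpha f_n\im\zeta_n,\qquad G_n=-\eps\big(1+\alpha(\rho_n+\rho_{n-1})\big)\cos\Phi_n+\eps^2\partial_nY .
\end{equation}
The $n$th Josephson term of ${\cal V}$ is $\eps(1-\cos\Phi_n)(1+\rho_n+\rho_{n-1})+\eps\,O(\rho_n^2+\rho_{n-1}^2)$. So, up to a constant and a local remainder, $W_{S^0}$ equals
$$\sum\Big[\frac{\mu^2}2\rho_n^2+\eps\rho_n(\nu_n-\gamma\,\re\zeta_n)\Big]
-\eps^2\Big[\sum\partial_nY+\frac{\alpha^2}2\sum(\im\zeta_n)^2+\frac12\re Z\cdot M\,\re Z\Big].$$
Since $\gamma=\alpha\mu^2$, completing the square adds $\frac{\mu^2}2\sum\bar u_n^2$ to the second bracket. By the choice of $Y$, that bracket then becomes
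$$\text{const}+\frac\alpha4\sum|\zeta_n|^2+\frac14\bar Z\cdot MZ=\text{const}-\frac\gamma2\sum\cos(\Phi_{n+1}-\Phi_n),$$
which gives (\ref{W0}).
\QED

For $\theta\in H^1([-1,1];{\bf R}^N)$, with dots denoting $d/dy$, define
\begin{align*}
\JJ_N(\theta)={}&\int_{-1}^1\Big[\frac1{2\ell}\dot\theta\cdot M^{-1}\dot\theta-\frac{\gamma\ell}2\sum_{n=1}^{N-1}\big(1-\cos(\theta_{n+1}-\theta_n)\big)\Big]dy\\
&-\sum_{n=1}^N\big[\sin(\beta+\theta_n(1))+\sin(\beta-\theta_n(-1))\big].
\end{align*}
This extends the averaged energy of \cite{Ko} to arbitrary configurations. We associate $\theta$ to $\Phi$ by
\begin{equation}\label{slow}
\theta(y)=\Phi(t)-t\one+\eps M\sin\Phi(t),\qquad t=\beta y .
\end{equation}

\begin{prop}\label{averaged}
Let ${\rm err}(\theta)=N(1+\ell)+\ell^{-1}\|\dot\theta\|_2^2$. There is a number $E_0=E_0(r,N,L)$ such that
$$\JJ_N(\theta)-o(1)\,{\rm err}(\theta)\le\frac{\min E-E_0}\eps\le\JJ_N(\tilde\theta)+o(1)\,{\rm err}(\tilde\theta).$$
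Here $\theta$ is associated to any minimizer, $\tilde\theta$ is arbitrary, and $o(1)\to0$ as $r\to0$, uniformly in $N$ and $L$.
\end{prop}

\Pf Use (\ref{calib}) with $S=S^0$, and let $E_0$ be $2\beta$ times the constant in Lemma~\ref{normal}. Consider a configuration with $\max|\rho_n|=o(1)$. The term $[S^0]$ is $\eps$ times the boundary term of $\JJ_N$, up to $o(\eps N)$. Each component of $M_fG+\eps M\cos\Phi$ is $o(\eps)$, so differentiating (\ref{slow}) gives $|\theta'-\xi|\le C\eps|\xi|+o(\eps)\sqrt N$. Hence
$$\xi\cdot M_f^{-1}\xi=\theta'\cdot M^{-1}\theta'+o(1)(|\theta'|^2+\eps^2N).$$
Moreover $\Phi_{n+1}-\Phi_n=\theta_{n+1}-\theta_n+O(\eps)$, and the local remainder is at most $C\eps\sum(\rho_n-\eps\bar u_n)^2+C\eps^3N$ in absolute value. The lower bound now follows from Proposition~\ref{modulus}, (\ref{xi}) and (\ref{W0}).

For the upper bound, solve (\ref{slow}) for $\Phi$ with $\theta=\tilde\theta$, which is possible for small $\eps$. Put $\rho_n=\eps\bar u_n(\Phi)$ and choose $V,b$ to attain (\ref{xi}). The only term not yet estimated is $f_n'-P_n$. It is $O(\eps|\Phi_n'-1|+\eps|\Phi'_{n+1}-1|+\eps^2)$, so its square is absorbed in the error.
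\QED

\subsection{Proof of Theorem \ref{Thm2}}

\noindent{\bf Step 1:}\ Part (a). The lower bound is Theorem~\ref{Thm1}(a). If $|\sin\beta|$ is small, choose $r$ so that $\ell=2|\sin\beta|$, or take any small $r$ if $\sin\beta=0$. Then the minimizers alternate, by Theorem~\ref{Thm1}(b). In general, Proposition~\ref{averaged} with $\tilde\theta_n=n\pi$ gives
$$2-\MM\le C/\ell+o(1).$$
So for large $L$ we have $\MM\ge1$ when $\ell$ is a large constant. This proves the upper bound when $|\sin\beta|$ is not small.

\medskip
\noindent{\bf Step 2:}\ Definition of $\ell_c$. Along (\ref{limit}), Proposition~\ref{averaged} gives
\begin{equation}\label{almost}
\|\dot\theta\|_2^2=O(N),\qquad\JJ_N(\theta)\le\min\JJ_N+o(N).
\end{equation}
Adding $\pi$ to $\beta$ and to every $\theta_n$ leaves $\JJ_N$ unchanged. We may therefore replace $\ell,\beta$ in $\JJ_N$ by $\ell_0,\beta_0$, and we drop the subscripts.

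Write $\theta=(\chi-\beta)y\one+v$ and $e_0=p^2\ell\cos^2\chi-2\sin\chi$. The vector $M^{-1}\one-p^{-2}\one$ has bounded Euclidean norm. It follows that
\begin{equation}\label{JD}
\JJ_N(\theta)=Ne_0+\DD_N(v;\ell,\chi)+O(\sqrt N+\|\dot v\|_2),
\end{equation}
where
\begin{align*}
\DD_N={}&\int_{-1}^1\Big[\frac1{2\ell}\dot v\cdot M^{-1}\dot v-\frac{\gamma\ell}2\sum\big(1-\cos(v_{n+1}-v_n)\big)+\cos\chi\sum(1-\cos v_n)\dot v_n\Big]dy\\
&+\sin\chi\sum\big(2-\cos v_n(1)-\cos v_n(-1)\big).
\end{align*}
Recall that $\dot\theta\cdot M^{-1}\dot\theta$ is the minimum of $|V|^2+|b|^2$ subject to $\dot\theta_n=V_n-V_{n-1}+pb_n$. Joining two stacks by a new gap with $b=0$ thus gives
$$\min\JJ_{N_1+N_2+1}\le\min\JJ_{N_1}+\min\JJ_{N_2}+2 .$$
So $N^{-1}\min\JJ_N$ converges, for every real $\beta$. Minimizers of $\DD_N$ have $\|\dot v\|_2^2=O(N)$, so by (\ref{JD}) the limit
$$d(\ell,\chi)=\lim_{N\to\infty}N^{-1}\min\DD_N(\cdot\,;\ell,\chi)\le0$$
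exists for all $\ell,\chi$. It is nonincreasing in $\ell$. We define
$$\ell_c(\chi)=\inf\{\ell>0:\ d(\ell,\chi)<0\}.$$

\medskip
\noindent{\bf Step 3:}\ The dichotomy in (b). If $\ell<\ell'<\ell_c$, then by (\ref{almost}) and (\ref{JD}),
$$o(N)\ge\DD_N(v;\ell,\chi)\ge\DD_N(v;\ell',\chi)+\frac{\gamma(\ell'-\ell)}2\int\sum\big(1-\cos(v_{n+1}-v_n)\big).$$
Since $d(\ell',\chi)=0$, we get $\MM\to0$.

Conversely, suppose that $\MM\to0$ along a subsequence. We show that $d(\ell,\chi)=0$. Let $a_n=\frac12(\theta_n(1)-\theta_n(-1))$, and let $\hat a_n$ be its truncation to $[-\pi,\pi]$. With $\Delta_n=\theta_{n+1}-\theta_n$, the Cauchy--Schwarz inequality gives
$$\sum(\hat a_{n+1}-\hat a_n)^2\le C\sum\int\sqrt{1-\cos\Delta_n}\,|\dot\Delta_n|\,dy=o(N).$$
Therefore
$$a\cdot M^{-1}a\ge2p^{-2}a\cdot\hat a-p^{-4}\hat a\cdot M\hat a\ge p^{-2}|\hat a|^2-o(N).$$
By Jensen's inequality,
$$\JJ_N(\theta)\ge\sum_n\Big[\frac{\hat a_n^2}{p^2\ell}-2|\sin(\beta+a_n)|\Big]-o(N).$$
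The minimum of $s^2/(p^2\ell)-2|\sin(\beta+s)|$ over $s\in{\bf R}$ is attained with $\beta+s\in[0,\pi]$, by reflection. There the function is convex, with critical point $\beta+s=\chi$ and value $e_0$. In particular $e_0\le\pi^2/(p^2\ell)-2$. So every summand is at least $e_0$, and $d(\ell,\chi)=0$ by (\ref{almost}) and (\ref{JD}).

\medskip
\noindent{\bf Step 4:}\ Small $\ell_0$. For fixed $\chi$ and small $\ell_0$, Theorem~\ref{Thm1}(a) gives vortex planes, and then $\MM\to0$. Hence $\ell_c(\chi)>0$.

Next fix $s>p^2$ and take $\ell_0=\chi/s$, so that $\sin\beta_0/\ell_0\to s-p^2$ as $\chi\to0$. For small $\chi$, Theorem~\ref{Thm1}(b) gives $\MM\to0$ if $s>K+p^2$, and $\liminf\MM\ge1$ if $s<K+p^2$. This proves the asymptotics in (c) as $\chi\to0$. The reflection $y\to-y$ shows that $\ell_c(\pi-\chi)=\ell_c(\chi)$.

\medskip
\noindent{\bf Step 5:}\ Comparison with $\ell_*$. For scalar functions put
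$$Q_\ell(v)=\int_{-1}^1\Big(\frac{\dot v^2}{2\ell\Lambda}-\gamma\ell v^2\Big)dy+\frac{\sin\chi}2\big(v(1)^2+v(-1)^2\big).$$
At $\ell=\ell_*$, the positive function $v_*=\cos(\omega\ell_*y)$ solves the associated Robin problem. Hence $Q_{\ell_*}\ge0$, with kernel spanned by $v_*$. For $\ell>\ell_*$ we have $Q_\ell(v_*)<0$, and a small multiple of $v_n=(-1)^nv_*$ gives $d(\ell,\chi)<0$. Thus $\ell_c\le\ell_*$.

Now take $\ell=\ell_*$ and $\chi$ near $\pi/2$. Write $v^c=1-\cos v\ge0$ and $v^s=\sin v$. Then $\dot v^2=(\dot v^c)^2+(\dot v^s)^2$ and $2v^c=(v^c)^2+(v^s)^2$. Since $v^c\ge0$,
$$\sum\big(1-\cos(v_{n+1}-v_n)\big)=\frac12\sum\big|e^{iv_{n+1}}-e^{iv_n}\big|^2\le\sum\big[(v^c_n)^2+2(v^s_n)^2\big].$$
Using $M\le\Lambda$, we obtain
$$\DD_N\ge\sum_n\Big[B(v_n)+\cos\chi\int v_n^c\dot v_n\Big],\qquad B(v)=Q_\ell(v^c)+Q_\ell(v^s)+\frac{\gamma\ell}2\int(v^c)^2 .$$
We have $\|v^c\|_\infty^2\le CB$ and $\|\dot v\|_2^2\le C(1+B)$. Because $v_*$ is even, the spectral gap of $Q_\ell$ also gives $|v^s(1)-v^s(-1)|^2\le CB$. If $\|v^c\|_\infty\le\frac12$, then
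$$\Big|\int v^c\dot v\Big|=\Big|\big[\arcsin v^s-v^s\big]_{-1}^1\Big|\le2\|v^c\|_\infty|v^s(1)-v^s(-1)|\le CB .$$
Otherwise $B\ge c$, and $|\int v^c\dot v|\le C(1+\|\dot v\|_2^2)\le CB$. So $\DD_N\ge0$ when $|\cos\chi|$ is small, and then $\ell_c=\ell_*$.
\QED

\subsection{Inside the transition window}

A window around $|\lambda|=K$ really must be left out in Theorem~\ref{Thm1}(b).

\begin{prop}\label{three}
For each small $\ell_0$ there is $\beta_0=K\ell_0+O(\ell_0^3)$ such that, far enough along any sequence (\ref{limit}), every minimizer is a $U_\sigma$ with $\sigma$ nonconstant and having more than one fault. In particular, no minimizer has period two in $n$.
\end{prop}

\Pf Normalize as in Step~2, and write $\beta_0=\lambda_0\ell$. By Theorem~\ref{Thm1}(b) the minimizer is some $U_\sigma$. So $\theta=\delta+\vartheta$, where $\delta$ is a vertex, $\vartheta$ is odd, and $|\dot\vartheta_n|\le C\ell$. Put $m=M\sigma$ and $\tilde\vartheta=\vartheta-\ell ym$. Taylor expansion gives
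\begin{align*}
\JJ_N={}&\text{const}+\frac1{2\ell}\int\dot{\tilde\vartheta}\cdot M^{-1}\dot{\tilde\vartheta}+\ell\,\II(\sigma)+\ell^3\II_3(\sigma)+O\big(\ell^2\sqrt N\|\dot{\tilde\vartheta}\|_2+\ell^5N\big),\\
\II_3={}&\frac13\sum\sigma_n(\lambda_0+m_n)^3-\frac\gamma6\sum\sigma_n\sigma_{n+1}(m_{n+1}-m_n)^2,
\end{align*}
with $\lambda=\lambda_0$ in $\II$. The same formula holds for test functions with any $\sigma$ and $\tilde\vartheta=0$. By (\ref{almost}), the minimizing $\sigma$ minimizes $\II+\ell^2\II_3$ up to $C\ell^4N+o(N)$.

Let $e_1,e_2,e_3$ be the values of $\II+\ell^2\II_3$ per period for the periodic patterns $(+)$, $(+-)$ and $(++-)$. Direct calculation gives
$$e_3-e_1-e_2=-\ell^2\Big[8(\lambda_0+p^2+2)+\frac\gamma3(28+8p^2)\Big].$$
Since $e_1=K-2\lambda_0+O(\ell^2)$ and $e_2=-2K+O(\ell^2)$, we can choose $\lambda_0=K+O(\ell^2)$ with $e_2=2e_1$. Then constant patterns, and patterns with at most one fault, cost at least $e_1N-O(1)$. The third pattern costs at most $(e_1-5\ell^2)N+O(1)$.
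\QED

\section{The triangular lattice in large samples}

We look for a solution $U^*$ of (\ref{feq})--(\ref{geq}), for all $n\in{\bf Z}$ and $t\in{\bf R}$, of the form
$$(f_n,g_n,\Phi_n)(t)=(F,\Gamma,\Theta)(kt+n\pi).$$
Here $F(s)$ is even and $\pi$-periodic, $\Gamma(s)$ is even and $2\pi$-periodic, and $\Theta(s)-s$ is odd and $2\pi$-periodic. Dots now denote $d/ds$, and $\dagger$ denotes translation by $\pi$. The equations become
\begin{equation}\label{profile}
\begin{gathered}
k^2\ddot F=\tfrac{\mu^2}2(F^2-1)F+(\Gamma-\Gamma^\dagger)^2F^{-3}+\eps F(2-\cos\Theta-\cos\Theta^\dagger),\\
k\dot\Gamma=\eps F^2\sin\Theta,\qquad k\dot\Theta=1+p^2\Gamma+2(\Gamma-\Gamma^\dagger)F^{-2}.
\end{gathered}
\end{equation}
We select the wave number $k$ by the condition
\begin{equation}\label{select}
\int_0^{2\pi}(\Gamma\dot\Theta+k\dot F^2)\,ds=0 .
\end{equation}
At $\eps=0$ there is the solution $(F,\Gamma,\Theta,k)=(1,0,s,1)$. The linearization there sends $(F_1,\Gamma_1,\Theta_1,k_1)$ to
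$$\Big(\ddot F_1-\mu^2F_1,\quad\dot\Gamma_1,\quad k_1+\dot\Theta_1-p^2\Gamma_1-2(\Gamma_1-\Gamma_1^\dagger),\quad\int_0^{2\pi}\Gamma_1\Big).$$
With the stated symmetries this is invertible from $C^{m+2}\times C^{m+1}\times C^{m+1}\times{\bf R}$ to $C^m\times C^m\times C^m\times{\bf R}$, for every $m$. The Implicit Function Theorem yields a locally unique solution, smooth in $\eps$, with
\begin{equation}\label{lattice}
\begin{gathered}
F=1-2\eps/\mu^2+O(\eps^2),\qquad\Gamma=-\eps\cos s+O(\eps^2),\\
\Theta=s-\eps\Lambda\sin s+O(\eps^2),\qquad k=1+O(\eps^2).
\end{gathered}
\end{equation}
This is the lattice of \cite{BC,ABB2}, except that its period is fixed by (\ref{select}) instead of being prescribed.

\begin{thm}\label{Thm3}
There is $r_0=r_0(\kappa,H,p)>0$ such that the following holds for $r<r_0$ and all $N,L$. Let $U$ be a global minimizer, and put $s_n=\Theta^{-1}(\Phi_n)$. Then, with $U^*$ restricted to the sample,
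$$0\le E(U^*)-E(U)\le C(\eps N+\eps^2\beta),$$
and
\begin{multline*}
\sum_{n=1}^{N-1}\int_I\Big[\eps^2|e^{is_{n+1}}+e^{is_n}|^2+(s_n'-k)^2+(f_n-F(s_n))^2+(g_n-\Gamma(s_n))^2\Big]dt\\
\le C(\eps N+\eps^2\beta).
\end{multline*}
\end{thm}

The integrands all vanish exactly on translates of $U^*$. The bound grows like the perimeter of the sample, while the area is proportional to $N\beta$. So fix $r<r_0$ and let $N,L\to\infty$. On all but a vanishing fraction of the windows of any fixed size, minimizers approach translates of $U^*$ in $L^2$.

\medskip
\noindent{\bf Step 1:}\ An exact calibration. Call an index {\it interior} if it is farther than a suitable fixed distance from $0$ and $N$. On $U^*$, for interior $n$, the derivatives (\ref{PG}) of $S^0$ are functions $P^0(s)$, $G^0(s)$ of $s=kt+n\pi$. Put
$$P^1=k\dot F-P^0,\qquad G^1=\Gamma-G^0 .$$
Then $P^1$ is odd and $G^1$ is even. Since $\zeta_n=O(\eps)$ on $U^*$, we have $P^1=O(\eps^2)$.

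We claim that $G^1=O(\eps^3)$. By (\ref{profile}) and (\ref{lattice}),
$$\frac{d\Gamma}{d\Theta}=\eps\sin\Theta\,\Big(1-\frac{4\eps}{\mu^2}+\eps\Lambda\cos\Theta\Big)+O(\eps^3),$$
and (\ref{select}) fixes the constant of integration:
$$\Gamma=-\eps\Big(1-\frac{4\eps}{\mu^2}\Big)\cos\Theta-\frac{\eps^2\Lambda}4\cos2\Theta+O(\eps^3).$$
On $U^*$ we also have $\rho_n=-2\eps/\mu^2+O(\eps^2)$ and $\partial_nY=4\alpha\cos\Theta-\frac\Lambda4\cos2\Theta+O(\eps)$. Since $\alpha+\alpha/\mu^2=1/\mu^2$, (\ref{PG}) gives the same expansion for $G^0$. This proves the claim. These estimates hold in $C^m$, by smoothness in $\eps$.

Let $X(s)=\int_0^s(G^1\dot\Theta+P^1\dot F)$. In the interior, $S^0$ is a sum of translates of one local function. On $U^*$, a shift of the index is a shift of $s$ by $\pi$. Hence $\int_0^{2\pi}(G^0\dot\Theta+P^0\dot F)$ is the increment of that local function over one period, which is zero. By (\ref{select}), $X$ is therefore periodic. It is also odd and $O(\eps^3)$. With $s_n=\Theta^{-1}(\Phi_n)$, define
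$$S=S^0+\sum_{n=1}^N\big[P^1(s_n)(f_n-F(s_n))+X(s_n)\big].$$
By construction, $P_n=f_n'$ and $G_n=g_n$ on $U^*$ for interior $n$. Each added term is odd in $\Phi$, and equals $\eps^2$ times a smooth function which vanishes when $\eps=0$, $\rho=0$. So $W_S-W_{S^0}$ is a local remainder, and Lemma~\ref{normal} holds for $S$.

The interior squares in $\NN_S$ vanish on $U^*$, and $U^*$ solves the Euler--Lagrange equations. Vary (\ref{calib}) in $f_n$ and in $\Phi_n$, adjusting $b_n$ to preserve (\ref{stokes}). This gives
\begin{equation}\label{crit}
\partial W_S/\partial f_n=\partial W_S/\partial\Phi_n=0\quad\text{on $U^*$, for interior $n$.}
\end{equation}

\medskip
\noindent{\bf Step 2:}\ Coercivity of $W_S$. We use the coordinates $s_n$ and $w_n=\frac12(f_n^2-F(s_n)^2)$, with $w_0=\rho_0$. Let $d_n\in(-\pi,\pi]$ equal $s_{n+1}-s_n-\pi$ modulo $2\pi$, and set
$$\QQ=\sum_{n=0}^Nw_n^2+\eps^2\sum_{n=1}^{N-1}d_n^2 .$$
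By (\ref{W0}) and (\ref{lattice}),
\begin{align*}
W_S={}&\text{const}+\sum_{n=1}^{N-1}\Big[\frac{\mu^2}2\big(w_n-\eps\alpha(\cos s_n+\cos s_{n+1})\big)^2+\frac{\gamma\eps^2}2(1-\cos d_n)\Big]\\
&+\frac{\mu^2}2\sum_{n=0,N}(\rho_n-\eps\bar u_n)^2+\eps\sum_nR_n,
\end{align*}
where the last term is a local remainder in the variables $(w,s)$. The first two sums together are at least $c\QQ-C\eps^2$. The first vanishes on $U^*$, along with its gradient.

For interior $n$, expand $R_n$ about the point with $w=0$, $d=0$ and the same $s_n$. Then collect the terms linear in each $d_n$ and $w_n$, using $s_{n+j}=s_n+j\pi+(\text{a sum of $|j|$ terms $\pm d_i$})$. This gives
\begin{equation}\label{taylor}
\sum R_n=\sum\big[\eps^2A_0(s_n)+\eps^2A_1(s_n)d_n+\eps A_2(s_n)w_n\big]+O(\QQ)+\text{end terms}.
\end{equation}
The functions $A_i$ are $2\pi$-periodic, independent of $N$, and bounded in $C^2$ uniformly in $\eps$. The end terms are $O(\eps^2+\QQ)$ and involve only indices near $0$ and $N$.

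Since $R_n$ is even in the phases, $A_1$ is odd. It therefore has a periodic primitive $\tilde A_1$, and
$$A_1(s_n)d_n=\tilde A_1(s_{n+1}-\pi)-\tilde A_1(s_n)+O(d_n^2).$$
After summation these terms can be absorbed into $A_0$, the error and the end terms. So we may assume $A_1=0$ in (\ref{taylor}). Now (\ref{crit}), applied in a tall stack, says that $A_0$ is constant and $A_2=0$. For small $\eps$ we conclude that there is a number $W_*=W_*(r,N)$ with
\begin{equation}\label{coercive}
W_S\ge W_*+c\QQ-C\eps^2\quad\text{for small }\max|\rho_n|,\qquad W_S\le W_*+C\eps^2\quad\text{on }U^* .
\end{equation}

\medskip
\noindent{\bf Step 3:}\ Conclusion. We have $|S|\le C\eps N$. On $U^*$ only the end terms of $\NN_S$ survive, so $\NN_S\le C\eps^2$ there. By Proposition~\ref{modulus}, (\ref{coercive}) applies to the minimizer $U$. Subtracting (\ref{calib}) for $U^*$ from (\ref{calib}) for $U$ gives
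$$0\ge E(U)-E(U^*)\ge\int_I\Big(c\QQ+\frac12\NN_S\Big)dt-C(\eps N+\eps^2\beta).$$
This proves the energy estimate, and bounds the first and third terms of the integrand in the theorem.

For the other two terms, note that $G_n$ and $(M_fG)_n$ are $\eps$ times smooth local functions. For interior $n$ they equal $\Gamma(s_n)$ and $k\dot\Theta(s_n)-1$ when $w=d=0$. Since $b_n=pg_n$ and $\Phi_n'=\dot\Theta(s_n)s_n'$, it follows from (\ref{xi}) that
$$\sum_n\big[(g_n-\Gamma(s_n))^2+(s_n'-k)^2\big]\le C(\NN_S+\QQ+\eps^2).$$
Integration over $I$ completes the proof of Theorem~\ref{Thm3}.
\QED

\end{document}
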